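\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bh}{{\bf h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Inverting the asymptotic development of fractional stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stochastic differential equation driven by a fractional Brownian motion with Hurst parameter $H>1/4$, whose solution $X$ is seen only through a function $h(X)$, possibly scalar. For every $H\ne1/2$, we prove that the law of $h(X)$ on an arbitrarily short time interval determines all iterated derivatives of $h$ along the diffusion vector fields at the starting point, up to one constant orthogonal transformation of the noise. No ellipticity or genericity is assumed, and the dimensions of the state and of the noise are unknown. For analytic equations without drift, equality in law is therefore the same as pathwise equality after a rotation of the noise, and the minimal equation producing a given law is locally unique. All this fails for Brownian motion.
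\end{abstract}

\section{Introduction}

This article is concerned with the partially observed stochastic differential equation
\begin{equation}\label{sde}
X_t=a+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad Y_t=h(X_t),\qquad t\in[0,T].
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion (fBm) of index $H\in(1/4,1)$, the $V_i$ are smooth vector fields on $\R^n$, and $h$ is a smooth scalar or vector valued function.

For a word $w=w_1\cdots w_k$, write $V_w=V_{w_1}\cdots V_{w_k}$. The numbers $V_wh(a)$ govern the law of $Y$ for small times. Baudoin and Coutin \cite{BC} expanded $P_th(a)=\E\,h(X_t)$ in terms of them. Neuenkirch, Nourdin, R\"o{\ss}ler and Tindel \cite{NNRT} included the drift, wrote the $V_wh$ as sums over rooted trees, and gave conditions for convergence. The Gaussian coefficients of the expansion are now known for all $H>1/4$, see \cite{CF}.

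These results go from the equation to the law. We go the other way, and ask how much of the equation can be read from the law of $Y$ when neither $X$ nor $B$ is observed. In systems theory this is the uniqueness part of the stochastic realization problem \cite{vS}. In statistics it is the question of identifiability, which is delicate for fractional equations even in parametric models \cite{PTV}. Three neighbouring situations are understood.
\begin{enumerate}
\item {\it Known input.} If $B$ is replaced by a control that one may choose, the input--output map determines all the $V_wh(a)$, and a minimal analytic realization is unique. This is due to Fliess \cite{Fl} and Sussmann \cite{Su}.
\item {\it Brownian input.} There is no such uniqueness. By L\'evy's theorem one may rotate the increments of the noise in a state dependent way. One may also hide dimensions, as in the scalar equation for the squared Bessel process. Hu and Nualart \cite{HN} showed that the latter construction breaks down for fBm.
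\item {\it Polynomials of a Gaussian process.} Assaad \cite{As} recently proved that a polynomial $p$ is determined up to an orthogonal map by the law of the process $p(Z_t)$, when $Z$ has independent components with covariance $e^{-(t-s)^2}$. This is the closest result we know. Its proof uses the linear independence of the Wick diagrams of that kernel, followed by invariant theory.
\end{enumerate}

We show that Brownian motion is the only exception in the fractional family. For every other $H$, the law of $Y$ determines the family $(V_wh(a))$, $w\in\{1,\dots,d\}^*$, up to $O(d)$. Thus, for equations without drift, an unobserved fractional noise reveals as much as a freely chosen control, apart from the unavoidable rotation. This goes beyond the results above in several ways.
\begin{enumerate}
\item It holds for all smooth systems, however degenerate, and for a single scalar observation.
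\item The vector fields need not commute, so $Y_t$ depends on the whole past of the noise.
\item Rational values of $H$ are included, although the Wick diagrams of fBm then satisfy many linear relations.
\end{enumerate}

The proof uses the joint moments of $Y$ at times which merge along a binary tree. Certain coefficients in the resulting expansion are expectations of new functions of the state. We show that every orthogonal invariant of the $V_wh$ is a quotient of two such functions. The idea of reading new observables from short distance singularities is Wilson's operator product expansion \cite{Wi}. We also borrow Speer's device of giving each edge of a diagram its own complex exponent \cite{Sp}. Continuation in $H$ of expected iterated integrals was studied in \cite{Ur}. As in \cite{As}, the last step is Weyl's theorem on invariants.

Section 2 states the results. Section 3 develops the Wick calculus that we need, and Section 4 contains the algebraic part of the argument. The proofs are completed in Section 5.

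\section{Main results}

\subsection{Setting}

The components of $B$ are independent centered Gaussian processes with $B_0=0$ and $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$. Equation (\ref{sde}) is understood in the Young or geometric rough path sense. Its solution is the limit of the solutions driven by the piecewise linear interpolations of $B$, see \cite{CQ,FV}. We assume that it does not explode on $[0,T]$.

We compare (\ref{sde}) with a second system $(\tilde V_i,\tilde h,\tilde a)$ on $\R^{\tilde n}$, with the same $H$ and with output $\tilde Y$. By adding zero vector fields, we may assume that $d$ is the same for both. For $O\in O(d)$, set $V_i^O=\sum_{j=1}^dO_{ji}V_j$. Replacing the $V_i$ by the $V^O_i$ amounts to driving (\ref{sde}) by $OB$, and does not change the law of $Y$.

\subsection{Recovering the equation from the law}

\begin{theorem}\label{main}
Let $H\in(1/4,1)$ and $H\ne1/2$. Assume that the processes $Y$ and $\tilde Y$ have the same law on $[0,T']$ for some $T'>0$. Then there exists $O\in O(d)$ such that
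\begin{equation}\label{concl}
\tilde V_w\tilde h(\tilde a)=V^O_wh(a)\qquad\mbox{for all words $w$ in the letters }1,\dots,d.
\end{equation}
\end{theorem}

For analytic equations without drift, this classifies the laws completely.

\begin{corollary}\label{path}
Let $H$ be as above, and let both systems be real analytic with $V_0=0$ and $\tilde V_0=0$. The following are equivalent:
\begin{enumerate}
\item $Y$ and $\tilde Y$ have the same law on some interval $[0,T']$ with $T'>0$.
\item For some $O\in O(d)$, the output of the first system driven by $OB$ and the output of the second driven by $B$ coincide almost surely on $[0,T]$.
\end{enumerate}
\end{corollary}

Call a system \emph{minimal} if the Lie algebra generated by $V_1,\dots,V_d$ has rank $n$ at $a$, and the differentials of the functions $V_wh$, $w\in\{1,\dots,d\}^*$, also have rank $n$ at $a$.

\begin{corollary}\label{minimal}
In Theorem \ref{main}, suppose that both systems are real analytic and minimal. Then $n=\tilde n$, and there is a local analytic diffeomorphism $\Phi$ such that $\Phi(a)=\tilde a$, $h=\tilde h\circ\Phi$ and $\Phi_*V^O_i=\tilde V_i$ for $i=1,\dots,d$.
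\end{corollary}

\begin{remark}
{\bf (1)} The value $H=1/2$ must be excluded. In that case the output $Y=\int\cos B^1\,dB^2+\int\sin B^1\,dB^3$ has the law of $B^2$, although $V_1V_3h(a)=1$.

\medskip\noindent{\bf (2)} For $H\neq1/2$ there is no analogue of this example. By Corollary \ref{path}, if the output of an analytic system without drift is a fBm of index $H$, then it equals $UB$ for a constant matrix $U$. The corollary also applies to any finite linear combination of iterated integrals of $B$.

\medskip\noindent{\bf (3)} Joint laws at several times are needed: the operators $P_t$ alone do not suffice. On $\R\times\mathbb C$, consider the two equations
$$dX^1=dB^1,\qquad dZ=e^{\pm iX^1}d(B^2+iB^3).$$
Given $B^1$, the variable $Z_t-Z_0$ is a rotation invariant Gaussian whose variance does not depend on the sign. Hence the two equations have the same $P_t$. But (\ref{concl}) fails for $h={\rm id}$ and $a=0$. Indeed, words of length one force $O=I$, while $V_1V_2Z=\pm i$.

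\medskip\noindent{\bf (4)} The drifts in Theorem \ref{main} and Corollary \ref{minimal} are arbitrary, but we do not identify them. Whether (\ref{concl}) extends to words containing the letter $0$ is left open.
\end{remark}

\section{Some elements of Wick calculus}

\subsection{Formal series and their moments}

Let $\cP$ be the real vector space with basis $(S_w)$, $w\in\{0,\dots,d\}^*$, endowed with the shuffle product. It is a polynomial algebra \cite{Re}. Given a path $u$ in $\R^d$, we set $u^0_t=t$ and evaluate $S_w$ as
$$S_w(t)=\int_{0<y_1<\dots<y_k<t}du^{w_1}_{y_1}\cdots du^{w_k}_{y_k}.$$
This evaluation is multiplicative. Under an expectation sign we always take $u=B$. The rules $V_iS_{wj}=\delta_{ij}S_w$ and $V_i1=0$ define derivations of $\cP$.

The \emph{homogeneity} of $w$ counts $H$ for each nonzero letter and $1$ for each letter $0$. Let $\bar\cP$ be the algebra of formal series in the $S_w$. For $f\in\bar\cP$, we write $f_\rho$ for the part of homogeneity $\rho$. The first system defines the series $\bh=\sum_wV_wh(a)S_w$, and the second defines $\tilde\bh$. The constant term of $V_w\bh$ is $V_wh(a)$.

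For a polynomial functional $G$ of a smooth path $u$, and ${\rm Re}\,z>1/2$, set
$$
\Delta_zG=z(2z-1)\sum_{i=1}^d\iint|y-y'|^{2z-2}\frac{\delta^2G}{\delta\dot u^i_y\,\delta\dot u^i_{y'}}\,dy\,dy',
\qquad W_z(G)=e^{\Delta_z/2}G\big|_{u=0}.
$$
Thus $W_z(G)$ is the usual Wick sum over pairings. Each pair $(y,y')$ is called an \emph{edge}.

\begin{lemma}\label{cont}
Let $G=\prod_jS_{w_j}(t_j)$ with $t_j\in[0,1]$. Then $W_z(G)$ extends holomorphically to ${\rm Re}\,z>1/4$. The extension is bounded locally uniformly in $z$ and uniformly in the $t_j$, and $W_H(G)=\E\,G$.
\end{lemma}

\begin{proof}
We use two known facts. First, let a Gaussian process have stationary increments, with a variance function $v$ which is concave, nondecreasing and at most $2x^{2H_1}$ on $[0,1]$. Then its covariance has finite H\"older controlled $1/(2H_1)$-variation, with a bound depending only on $H_1$ \cite[Theorem 10.9]{FH}. Second, if $H_1>1/4$, the iterated integrals of the piecewise linear interpolations of $d$ independent copies are bounded in every $L^p$, uniformly in $v$ and in the mesh \cite[Chapter 15]{FV}.

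We may assume that $G$ has an even number $2m$ of nonzero letters. Let $W^N(v)$ be its Wick sum for the interpolation of mesh $2^{-N}$. This is a homogeneous polynomial of degree $m$ in $v$. Let $z$ range over a compact subset of $\{{\rm Re}\,z>1/4\}$, and choose $H_1\in(1/4,1/2)$ smaller than all these ${\rm Re}\,z$. For $(\theta_1,\theta_2)$ in a small fixed square, the function
$$v(x)=x^{2H_1}+\theta_1{\rm Re}\,x^{2z}+\theta_2{\rm Im}\,x^{2z}$$
has the properties above. It is a variance function by P\'olya's criterion. Hence $W^N(v)$ is a polynomial in $(\theta_1,\theta_2)$ with uniformly bounded coefficients. Its part of degree $m$, evaluated at $(1,i)$, is $W^N(x^{2z})$.

The entire functions $z\mapsto W^N(x^{2z})$ are therefore locally bounded on ${\rm Re}\,z>1/4$. For ${\rm Re}\,z>1/2$ they converge to $W_z(G)$, because the discretized kernels converge in $L^1$. At $z=H$ they converge to $\E\,G$. Vitali's theorem concludes the proof.
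\end{proof}

\begin{lemma}\label{mom}
Under the assumptions of Theorem \ref{main}, fix components $i_1,\dots,i_r$, times $t_j\in(0,1]$ and $\rho\geq0$. Let $G$ be the part of total homogeneity $\rho$ in $\prod_j\bh^{i_j}(t_j)-\prod_j\tilde\bh^{i_j}(t_j)$. Then $W_H(G)=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, compactly supported and equal to the identity near $h(a)=\tilde h(\tilde a)$. The solution leaves a fixed neighbourhood of $a$ before time $\lambda$ with probability $O(\lambda^L)$ for every $L$. The stochastic Taylor expansion \cite[Chapter 10]{FV} and scaling then give a full asymptotic expansion of $\E\prod_j\chi^{i_j}(Y_{\lambda t_j})$ as $\lambda\to0$. The coefficient of $\lambda^\rho$ is the expectation of the part of homogeneity $\rho$ in $\prod_j\bh^{i_j}(t_j)$. The same holds for $\tilde Y$, and the two expansions agree.
\end{proof}

\subsection{Local expressions}

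Let $\cR$ be a commutative real algebra with derivations $V_1,\dots,V_d$. An \emph{expression} is a polynomial over $\cR$ in variables $u_b=(u_b^1,\dots,u_b^d)$, $b\ge1$. We give $u_b$ \emph{degree} $1$ and \emph{weight} $b$, and we call $b$ its \emph{order}. The $V_i$ act on the coefficients. Put
$$\partial=u_1\cdot V+\sum_{b\ge1}u_{b+1}\cdot\frac{\partial}{\partial u_b}.$$
An operator is \emph{universal} if it is built, with real coefficients, from the $V_i$, the $\partial/\partial u^i_b$, multiplication by the $u_b^i$, and products. It then makes sense over every $\cR$.

For $\cR=\cP$, an expression $P$ defines a functional $P(t)$ of a smooth path, by setting $u_b=u^{(b)}(t)$. To account for the drift, we allow one more variable $u^0_1$, of weight one, which evaluates to $1$ and is never differentiated. We add $u_1^0V_0$ to $\partial$, which then becomes $d/dt$. Setting $u_1^0=0$ commutes with all the operations below and does not affect expressions of weight zero. We therefore omit this variable from the notation, and discard it in Section 4.

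The $r$-th derivative of $P(t)$ with respect to the path is a finite sum of terms of the following form. Some of the $r$ directions are differentiated and evaluated at $t$. The others are integrated over a simplex $0<y_1<\dots<y_j<t$ against a smooth kernel. By Chen's identity, the Taylor coefficients of this kernel at $(t,\dots,t)$ are obtained from $P$ by universal operators, and each Taylor order raises the weight by one. For $r=1$ and a direction $\varphi$, we write the derivative as
\begin{equation}\label{lin}
\sum_{b\ge1}P_b(t)\cdot\varphi^{(b)}(t)+\int_0^tK(t,y)\cdot\dot\varphi(y)\,dy,\qquad
K(t,y)\sim\sum_{j\ge0}P_{-j}(t)\frac{(t-y)^j}{j!}.
\end{equation}
Thus $P_b=\partial P/\partial u_b$ for $b\ge1$, and $P_0=VP$. For $\gamma\notin\Z$, define
\begin{equation}\label{br}
[P,Q]=\sum_{b,c\in\Z}(-1)^b\big((\xi+\partial)^{b+c-\gamma}P_b\big)\cdot Q_c ,
\end{equation}
expanded in decreasing powers of $\xi$. Each coefficient is a finite sum.

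\subsection{Merging two times}

Real exponents $z_e$ are called \emph{generic} if they are linearly independent over $\mathbb Q$ together with $1$. For a set $A$ of edges, write $z(A)=\sum_{e\in A}z_e$.

\begin{proposition}\label{ope}
Let $P,Q$ be expressions over $\cP$, and let $G$ be a product of expressions evaluated at times other than $t>0$. Let $k\in\{0,1,2\}$, and let $z_1,\dots,z_k$ be large and generic. For a smooth path $u$, set
$$F(\eps)=\Delta_{z_1}\cdots\Delta_{z_k}\big(P(t+\eps)Q(t)G\big)(u).$$
On each side of $0$, $F$ is a sum over $A\subset\{1,\dots,k\}$ of $|\eps|^{2z(A)}$ times a smooth function. The mean of the two one-sided coefficients of $|\eps|^{2z_1+\dots+2z_k}\eps^N$ equals $C_{k,N}(P,Q)(t)\,G$. Here $C_{k,N}$ is a universal bilinear operator which raises the weight by $N$ and is meromorphic in the exponents. Moreover:
\begin{enumerate}
\item[(a)] $C_{0,N}(P,Q)=(\partial^NP)Q/N!$ for $N\ge0$.
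\item[(b)] With $\gamma=2z_1+1$, $C_{1,N}(P,Q)$ is $(-1)^{N+1}\Gamma(\gamma)/\Gamma(\gamma+N)$ times the coefficient of $\xi^{-\gamma-N}$ in $[P,Q]$.
\item[(c)] For $N\le-4$, $C_{2,N}$ is holomorphic at $z_1=z_2=H$. Suppose that $P$ and $Q$ start with parts $p$ and $q$ of degrees $2$ and $l\geq2$. Then $C_{2,N}(P,Q)$ starts in degree $l-2$, with a nonzero constant times
\begin{equation}\label{dbl}
\sum_{b+b'+c+c'=-N}\kappa_{bc}\kappa_{b'c'}\sum_{i,j}\frac{\partial^2p}{\partial u^i_b\partial u^j_{b'}}\,\frac{\partial^2q}{\partial u^i_c\partial u^j_{c'}},
\qquad\kappa_{bc}=\frac{(-1)^c}{\Gamma(2H+1-b-c)}\ne0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The case $k=0$ is Taylor's formula. We treat the others in three steps.

\medskip\noindent{\it Step 1: Reduction to graphs.} After a partition of unity, each integration variable is either close to $t$, or separated from $t$ and from the close variables. Integrating out the distant variables removes their edges and leaves a smooth amplitude. Write each remaining order constraint as ${\bf 1}_{y<y'}=\frac12+\frac12\sgn(y'-y)$, and expand. We call the factors $\sgn$ \emph{links}.

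Each term is now described by a graph. Its vertices are the integration variables and the two terminals $t+\eps$ and $t$. The links form disjoint chains. One chain is \emph{tied} to each terminal, and the others are \emph{free}. Variables coming from $G$ always lie in free chains. An edge from a terminal to itself gives zero, since its exponent is large.

A part of the graph which is attached to the rest at no more than one vertex can be integrated out, and this only changes the smooth amplitude. If the terminals are not connected, the term is smooth in $\eps$. Otherwise the graph has at most one cycle, and it reduces to a single line by series and parallel steps.

Here a \emph{line} is a function $\sgn(x)^\pi|x|^{2z(A)}x^j$ with $j\in\Z$. Its exponent is $2z(A)+j$, and its parity is $\pi\in\Z/2\Z$. Edges have parity $0$ and links have parity $1$. Parallel lines are multiplied, so their parities add. Two lines in series, with exponents $\nu_1,\nu_2$, are convolved. By Taylor's formula and homogeneity, the result is a smooth term plus a smooth multiple of the line with exponent $\nu=\nu_1+\nu_2+1$ and parity $\pi_1+\pi_2+1$. This proves the stated form of $F$.

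\medskip\noindent{\it Step 2: Only tied chains contribute.} The power $|\eps|^{2z_1+\dots+2z_k}$ occurs only if all $k$ edges survive the reduction. A surviving free chain must be joined by one edge to each of the two tied chains. Then $k=2$, and the graph consists of two edges and some links in series. Its parity is $1$, so it cancels in the mean over the two signs of $\eps$.

In the remaining terms all variables are tied, and $G$ is not differentiated. Expand the amplitude in $\eps$ and in the differences along the links, and absorb the monomials into the links. The Taylor coefficients are universal bilinear expressions in $P$ and $Q$, multiplied by $G$. This defines $C_{k,N}$, and the statement on weights follows by counting powers of $\eps$.

\medskip\noindent{\it Step 3: The constants.} For $k=1$, (\ref{lin}) shows that the singular part of $F$ is
$$-G\sum_{b,c}(-1)^cP_b(t+\eps)\cdot Q_c(t)\,\frac{\Gamma(\gamma)}{\Gamma(\gamma-b-c)}|\eps|^{2z_1}\eps^{-b-c}.$$
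Expanding $P_b(t+\eps)$ gives (b).

Let $k=2$. Convolution with a link is a repeated integration, which divides by the successive exponents. Convolution of two lines containing one edge each produces the constant
$$\pm{\rm B}(\nu_1+1,\nu_2+1)\pm{\rm B}(\nu_1+1,-\nu)\pm{\rm B}(\nu_2+1,-\nu),$$
where ${\rm B}$ is the Beta function. At $z_1=z_2=H$, a line containing one edge has a noninteger exponent. A line containing both edges has exponent at most $4H+N<0$. So none of these constants has a pole. Finally, the degree drops by four only when all four ends of the edges fall on variables $u_b$. These terms give (\ref{dbl}).
\end{proof}

\section{The algebra generated by the observation}

In this section $\cR$ is a product of two fields, in which a sum of squares vanishes only if each term does. We take all exponents equal to $H$, so that $\gamma=2H+1\notin\Z$.

The \emph{admissible operations} are the $C_{0,N}$, the $C_{1,N}$, and the $C_{2,N}$ with $N\le-4$. Let $\cU$ be a real space of expressions which is graded by weight, contains $1$, and is stable under these operations. In particular it is stable under products, under $\partial$, and under the coefficients of (\ref{br}). Let $\cA\subset\cR$ be its part of weight zero. We assume that the nonzero elements of $\cA$ are invertible in $\cR$, and we denote by $\Bbbk\subset\cR$ the fraction field of $\cA$.

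\begin{theorem}\label{alg}
Every complete contraction of a tensor product of tensors $(V_{i_1}\cdots V_{i_l}f)_{i_1,\dots,i_l}$, with $f\in\cA$ and $l\ge0$, belongs to $\Bbbk$.
\end{theorem}

We first find the largest space of noise directions on which $\cU$ can perform tensor calculus. We then show that this space does not move under the $V_i$.

\subsection{Symbols}

The space $\Bbbk\,\cU$ is again stable under the admissible operations. Indeed, if $D$ is a differential operator and $f$ is invertible, then $f^{-j}D(f^jP)$ is a polynomial in $j\in\Z$. Its value at $j=-1$ is thus a real combination of its values at $j\ge0$.

An expression $p$, homogeneous of degree $l$, is a \emph{symbol} if some $P\in\Bbbk\,\cU$ equals $p$ plus terms of higher degree. We call $P$ a \emph{lift} of $p$. The symbols of a given degree form a $\Bbbk$-vector space graded by weight. Those of degree zero are the elements of $\Bbbk$.

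We compute with exponential paths. Replace each coefficient $f$ of $P$ by $\sum_wV_wf\,S_w$, with $w\in\{1,\dots,d\}^*$. Evaluate the result at time $0$, with integrals started at $-\infty$, on the path $\sum_{j=1}^l\theta_je_{i_j}e^{\eta_jt}$, where $\eta_j>0$. The coefficient of $\theta_1\cdots\theta_l$ is a tensor $\hat P(\eta_1,\dots,\eta_l)$ over $\cR$. It is rational in the frequencies $\eta_j$, and symmetric in the pairs $(i_j,\eta_j)$, which we call \emph{legs}. Write $\Sigma_I=\sum_{j\in I}\eta_j$, and let $\sigma$ be the sum of all frequencies. Then $\widehat{\partial P}=\sigma\hat P$, and
\begin{equation}\label{hat}
\widehat{[P,Q]}=\sum_{I\sqcup J=\{1,\dots,l\}}\zeta^{-\gamma}\,\hat P(\eta_I,-\zeta)\cdot\hat Q(\zeta,\eta_J),\qquad\zeta=\xi+\Sigma_I .
\end{equation}
The dot contracts the two legs with frequencies $\mp\zeta$. To see (\ref{hat}), take $\varphi=e_ie^{\zeta t}$ in (\ref{lin}): this shows that $\sum_b\zeta^b\hat P_b(\eta_I)$ is the expansion of $\hat P(\eta_I,\zeta)$ at $\zeta=\infty$.

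We identify a homogeneous expression of degree $l$ with its tensor with $l$ legs. This tensor is a polynomial, in which $u_b$ corresponds to $\eta^b$. If $P=p+p'+\cdots$, with $p$ of degree $l$ and $p'$ of degree $l+1$, then
\begin{equation}\label{next}
\hat P(\eta_1,\dots,\eta_{l+1})\quad\mbox{corresponds to}\quad p'+u_0\cdot Vp,
\end{equation}
where the auxiliary variable $u_0$ corresponds to $\eta^0$.

By taking lifts, we see that symbols are stable under products, under multiplication by $\sigma$, under the coefficients of (\ref{hat}), and under (\ref{dbl}). On symbols, $\partial$ and $[\cdot,\cdot]$ will denote these leading order operations.

The following fact has no counterpart for $H=1/2$.

\begin{lemma}\label{kum}
Let $\cT\subset\mathcal W$ be real vector spaces, and let $r_I\in\mathcal W\otimes\R(\xi,\eta)$ be indexed by the subsets of $\{1,\dots,l\}$. If all coefficients of $\sum_I(\xi+\Sigma_I)^{-\gamma}r_I$ at $\xi=\infty$ lie in $\cT\otimes\R(\eta)$, then each $r_I$ lies in $\cT\otimes\R(\xi,\eta)$.
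\end{lemma}

\begin{proof}
Apply a linear form vanishing on $\cT$. We get a convergent scalar series which is zero. For generic $\eta$, the points $\xi=-\Sigma_I$ are distinct. Continuation around one of them multiplies the corresponding term by $e^{-2\pi i\gamma}\ne1$ and fixes the others. So each term vanishes.
\end{proof}

\subsection{The visible directions}

Suppose that $M(u_e,u_e)$ is a symbol, where $M$ is a symmetric matrix. Leading coefficients of brackets show that every $M^j(u_e,u_e)$, $j\geq1$, is a symbol. By (\ref{dbl}), ${\rm tr}\,M^j\in\Bbbk$ for $j\ge2$. Hence the characteristic polynomial of $M^2$ has coefficients in $\Bbbk$. Since a symmetric nilpotent matrix over $\cR$ is zero, the orthogonal projector $\Pi_M$ on the range of $M$ is a polynomial in $M$ over $\Bbbk$ without constant term. So $\Pi_M(u_e,u_e)$ is a symbol. Its bracket with itself gives nonzero multiples of all the $\Pi_M(u_b,u_e)$, $b\ge e$. Using $\partial$, we obtain all the $\Pi_M(u_b,u_{b'})$ with $b,b'\ge e$.

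Among the orthogonal projectors $\Pi$ such that $\Pi(u_e,u_e)$ is a symbol for some $e$, we fix one with maximal range. We allow $\Pi=0$. Fix $j_0\ge2$ such that $\Pi(u_b,u_{b'})$ is a symbol for all $b,b'\ge j_0$. The decomposition $1=\Pi+(1-\Pi)$ splits each leg into an \emph{inner} and an \emph{outer} part. For $b\ge j_0$, set
$$R_{c,b}=\Pi\Big(u_b,\frac{\partial}{\partial u_c}\Big),\qquad
D_{c,c'}=\Pi\Big(\frac{\partial}{\partial u_c},\frac{\partial}{\partial u_{c'}}\Big),\qquad
\Lambda=\partial-\sum_{c\ge j_0-1}R_{c,c+1}.$$
The operator $\Lambda$ preserves the number of outer legs. It is the sum of two commuting operators. The first multiplies by the total outer frequency. The second raises the order of the inner legs of order less than $j_0-1$, and is locally nilpotent.

\begin{proposition}\label{vis}
Symbols are stable under the $R_{c,b}$ and the $D_{c,c'}$. No symbol has a nonzero component with exactly one or exactly two outer legs.
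\end{proposition}

\begin{proof}
{\it Step 1.} For $j\ge j_0$, let $L_j$ be the bracket with $\frac12\Pi(u_j,u_j)$. By (\ref{hat}),
$$L_j=(-1)^j\sum_{c,i\ge0}\binom{j+c-\gamma}{i}\xi^{j+c-\gamma-i}R_{c,j+i}.$$
The coefficient of $\xi^{2j-s-\gamma}$ is $\pm R_{j-s,j}$ plus a combination of the $R_{c,c+s}$ with $c>j-s$. By downward induction on $c$, we get:
\begin{itemize}
\item[$(*)$] On polynomials whose orders are at most a given bound, each $R_{c,b}$ is a fixed finite real combination of coefficients of the $L_j$.
\end{itemize}
So the $R_{c,b}$ preserve symbols. Next, take $b\ne b'$ larger than all orders in $p$. Apply (\ref{dbl}) to $\Pi(u_{j_0},u_{j_0})$ and $R_{c,b}R_{c',b'}p$, with $N=-2j_0-b-b'$. The result is a nonzero multiple of $D_{c,c'}p$.

\medskip\noindent{\it Step 2.} Suppose that a symbol $p$, of degree $l$ and homogeneous in weight, has a component with one or two outer legs. A high power of $\Lambda$ kills the purely inner component and no other. We may thus assume that the least number $j$ of outer legs in $p$ is $1$ or $2$. Apply $r=l-j$ operators $R_{c_i,b_i}$, with suitable $c_i$ and large distinct $b_i$. This kills the components with more than $j$ outer legs, and leaves a nonzero symbol
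$$p_b=\sum_{\bf i}u^{i_1}_{b_1}\cdots u^{i_r}_{b_r}\,T_{\bf i}.$$
Here the indices $\bf i$ are inner, and the $T_{\bf i}$ are forms of degree $j$ in the outer variables. Let $e$ be the least order occurring in the $T_{\bf i}$. Define $p_{b'}$ in the same way with other large orders $b_i'$.

If $j=1$, take the product $p_bp_{b'}$. If $j=2$, take the coefficient of $[p_b,p_{b'}]$ of weight $2e+\sum_i(b_i+b'_i)$. Then apply $\prod_iD_{b_i,b_i'}$, which kills the terms where the bracket has contracted inner legs. By minimality of $e$, the result is $\pm M(u_e,u_e)$ with $M=\sum_{\bf i}M_{\bf i}M_{\bf i}^*$. Here $M_{\bf i}=\partial T_{\bf i}/\partial u_e$ if $j=1$. If $j=2$, then $M_{\bf i}=\partial^2T_{\bf i}/\partial u_e\partial u_{e'}$, where $e+e'$ is the weight of $T_{\bf i}$. Thus $M\ne0$ and $\Pi M=0$. The projector $\Pi+\Pi_M$ contradicts the maximality of $\Pi$.
\end{proof}

Let $\cT_l$ be the space of inner tensors $T$ with $l$ indices such that $T(u_{b_1},\dots,u_{b_l})$ is a symbol for all $b_i\ge j_0$. Then $\cT_0=\Bbbk$. By Proposition \ref{vis}, the family $(\cT_l)$ is stable under permutations, tensor products and contractions. Moreover, the inner part of any coefficient tensor of a symbol belongs to $\cT_l$. To see this, use the $R_{c,b}$ to move the legs of the relevant monomial to large distinct orders, and then to the desired ones.

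\subsection{Rigidity of the visible directions}

For $j\ge j_0$, choose a lift $Q_j$ of $\frac12\Pi(u_j,u_j)$. Then $\hat Q_j(\eta_1,\eta_2)=(\eta_1\eta_2)^j\Pi$. Set $q_j=\hat Q_j(\eta_1,\eta_2,\eta_3)$, which is a polynomial by (\ref{next}). We write $\Pi_i$ for the action of $\Pi$ on the $i$-th leg.

\begin{proposition}\label{rig}
The polynomials $\Pi_1q_j$ have their coefficients in $\cT_3$, and $V_i\Pi=0$ for all $i$.
\end{proposition}

\begin{proof}
{\it Step 1: A relation between brackets.} Let
$$F(\mu,\nu)=(\nu-\mu)^2-\xi\sigma(\nu-\mu)+\sigma^2\mu .$$
With $\zeta=\xi+\eta_1$, we have
\begin{equation}\label{fac}
F(-\eta_1\zeta,\nu)=\big(\nu-\zeta(\sigma-\eta_1)\big)\big(\nu+\eta_1(\zeta+\sigma)\big).
\end{equation}
Define $Z_j$ by expanding $\mu^{j_0}\nu^jF$ and replacing each monomial $\sigma^m\mu^i\nu^{i'}$ by $\partial^m[Q_i,Q_{i'}]$. This is a series in $\xi$ with coefficients in $\Bbbk\,\cU$, without terms of degree less than two. In degree two, (\ref{hat}) amounts to setting $\mu=-\eta_1\zeta$ and $\nu=\zeta\eta_2$, and symmetrizing. This gives zero by (\ref{fac}).

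The coefficients of the cubic part of $Z_j$ are therefore symbols. Each of their terms has an inner leg, so Proposition \ref{vis} shows that they are purely inner. Hence their coefficient tensors lie in $\cT_3$.

Put $\Xi_j=q_{j+1}-\eta_1(\eta_2+\eta_3)q_j$. By (\ref{fac}), the term $I=\{1\}$ of the cubic part of $Z_j$ is
$$\zeta^{-\gamma}(-\eta_1\zeta)^{j_0}\,\Pi_1\Big(\Xi_{j+1}(\zeta,\eta_2,\eta_3)+\eta_1(\zeta+\sigma)\,\Xi_j(\zeta,\eta_2,\eta_3)\Big).$$
Apply Lemma \ref{kum}, and take the leading coefficient in $\eta_1$ with $\zeta$ fixed. We obtain
\begin{equation}\label{rec}
\Pi_1q_{j+1}\equiv\eta_1(\eta_2+\eta_3)\,\Pi_1q_j\pmod{\cT_3[\eta]}.
\end{equation}
By symmetry the same holds with legs $1$ and $2$ exchanged. Hence $(\eta_1-\eta_2)\eta_3\,\Pi_1\Pi_2q_j\equiv0$, and so $\Pi_1\Pi_2q_j\in\cT_3[\eta]$. In particular, $q_j$ has no component with exactly one outer leg.

It remains to treat the component with one inner leg $\eta_1$ and two outer legs, whose frequencies we call $\alpha$ and $\beta$. Set $\omega=\alpha+\beta$. By (\ref{rec}), this component equals $(\eta_1\omega)^j\,\Theta(\eta_1;\alpha,\beta)$, where $\Theta$ is rational and independent of $j$. We must show that $\Theta=0$.

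\medskip\noindent{\it Step 2: $\Theta$ describes all lifts.} Let $p$ be a purely inner symbol of degree $l\ge1$, with lift $P$. Let $\delta p$ be the component of $\hat P(\eta_1,\dots,\eta_{l-1},\alpha,\beta)$ in which exactly the last two legs are outer. By Proposition \ref{vis}, it does not depend on the lift. Below, operators applied to $\delta p$ act on its inner legs only. Using the lifts $\partial P$ and $[Q_j,P]$, we find $\delta\partial p=(\partial+\omega)\delta p$ and
\begin{equation}\label{der}
\delta L_jp=L_j\delta p+\zeta^{-\gamma}(-\zeta\omega)^j\,\Theta(-\zeta;\alpha,\beta)\cdot p(\zeta,\eta_1,\dots,\eta_{l-1}),\qquad\zeta=\xi+\omega .
\end{equation}

Let $g$ be a real symmetric polynomial in two variables, divisible by the $j_0$-th power of their product. Writing $g$ in terms of their sum and product, we get $\delta(g\Pi)=g(\eta_1,\omega)\Theta(\eta_1;\alpha,\beta)$. Now take $j=j_0$ and $p=\frac12\Pi(u_j,u_j)$ in (\ref{der}). The terms carrying $(\xi+\eta_1)^{-\gamma}$ on the two sides are
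$$(-\eta_1\omega)^j(\xi+\eta_1)^{2j-\gamma}\,\Theta(\eta_1;\alpha,\beta)\quad\mbox{and}\quad
(-\eta_1\omega)^j(\xi+\eta_1)^{2j-\gamma}\,\Theta(\xi+\eta_1;\alpha,\beta).$$
They are equal by Lemma \ref{kum}. So $\Theta=\Theta(\alpha,\beta)$ does not depend on $\eta_1$.

Set $\iota p=\Theta(\alpha,\beta)\cdot p(\omega,\eta_1,\dots,\eta_{l-1})$. By (\ref{hat}), $\iota$ satisfies the same two identities as $\delta$. Hence $\delta-\iota$ commutes with the $L_j$, and by $(*)$ with the $R_{c,b}$. It follows that
$$(\delta-\iota)\Lambda^mp=(\Lambda+\omega)^m(\delta-\iota)p .$$
On inner legs $\Lambda$ is locally nilpotent. The left side therefore vanishes for large $m$, while $\Lambda+\omega$ is injective. We conclude that $\delta=\iota$.

\medskip\noindent{\it Step 3: Vanishing of $\Theta$.} Apply the identity $\delta=\iota$ to the cubic part of $Z=Z_{j_0}$. It says that the component of $\hat Z(\eta_1,\eta_2,\alpha,\beta)$ with outer legs $\alpha,\beta$ equals $\Theta\cdot\hat Z(\omega,\eta_1,\eta_2)$. The latter has no term carrying $\zeta^{-\gamma}$ with $\zeta=\xi+\eta_1+\alpha$. In the former, by (\ref{hat}) and Step 1, this term is
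$$\zeta^{-\gamma}(\mu\nu)^{j_0}F(\mu,\nu)\;\Theta(\alpha,-\zeta)\cdot\Theta(\zeta,\beta),$$
where $\mu=-\eta_1(\xi+\eta_1)$ and $\nu=\eta_2(\xi+\eta_1+\omega)$. By (\ref{fac}),
$$F(\mu,\nu)=\omega(\eta_2-\eta_1-\xi)(\eta_1+\eta_2)(\xi+2\eta_1+\omega)\ne0 .$$
Lemma \ref{kum} now gives $\Theta(\alpha,-\zeta)\cdot\Theta(\zeta,\beta)=0$. Clear the denominators, take the leading coefficient in $\zeta$, and give $\alpha$ and $\beta$ the same real value. The diagonal entries are sums of squares. Hence $\Theta=0$, which proves the first assertion.

Finally, (\ref{next}) gives $q_j(\eta_1,\eta_2,0)=(\eta_1\eta_2)^jV\Pi$. Differentiating $\Pi^2=\Pi$ shows that each component of $V_i\Pi$ has one inner and one outer index. We have just seen that $q_j$ has no such component. Thus $V\Pi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{alg}}

We claim that $T\in\cT_l$ implies $VT\in\cT_{l+1}$. Since $\cA\subset\cT_0=\Bbbk$, and the $\cT_l$ are stable under tensor products and contractions, this proves the theorem.

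Let $P$ be a lift of $p=T(u_{b_1},\dots,u_{b_l})$, with distinct $b_i\ge j_0$. By $(*)$, we can write $\Lambda$ as $\partial$ minus a combination of coefficients of the $L_j$, on all orders up to those occurring in $P$. Let $P'$ be $\partial P$ minus the same combination of coefficients of the $[Q_j,P]$. Since $\Lambda p=0$, the part of degree $l+1$ of $P'$ is a symbol. By (\ref{hat}), it equals $\Lambda\hat P(\eta_0,\dots,\eta_l)$ plus contractions of the $q_j$ with $p$. These contractions have coefficients in $\cT_{l+1}$, by Proposition \ref{rig}.

Project the legs $1,\dots,l$ on their inner parts, and take the coefficient of $\eta_0\eta_1^{b_1}\cdots\eta_l^{b_l}$. For the symbol of $P'$, this gives an element of $\cT_{l+1}$, by Proposition \ref{vis}. On the other hand, $\Lambda$ never raises an inner leg to an order $b_i\ge j_0$. So in $\Lambda\hat P$ this monomial can only arise by raising the leg $\eta_0$ from order $0$ to order $1$. By (\ref{next}) and $V\Pi=0$, its coefficient is $VT$. The claim follows. \qed

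\section{Proof of Theorem \ref{main}}

Let $\mathcal K$ be the fraction field of $\bar\cP$, and let $\cR=\mathcal K\times\mathcal K$. Since $\cP$ is a real polynomial algebra, a look at lowest homogeneities shows that $\bar\cP$ is a domain in which nontrivial sums of squares do not vanish. Let $\cU$ be generated by $1$ and the components of $(\bh,\tilde\bh)$ under the admissible operations. Its part of weight zero is a subalgebra $\cA$ of $\bar\cP\times\bar\cP$. We first show that the two components of any element of $\cA$ have the same expectation, and then apply Theorem \ref{alg}.

\subsection{Merging times along a binary tree}

\begin{proposition}\label{key}
If $(f,\tilde f)\in\cA$, then $\E f_\rho(1/2)=\E\tilde f_\rho(1/2)$ for every $\rho$.
\end{proposition}

\begin{proof}
By linearity, we may assume that $(f,\tilde f)$ is described by a binary tree with root $o$. Each leaf carries $1$ or a component of $(\bh,\tilde\bh)$. Each inner node $v$, with children $v'$ and $v''$, carries an admissible operation $C_{k_v,N_v}$. Let $m_v$ and $n_v$ be the sums of the labels $k$ and $N$ over $v$ and its descendants. Since the result has weight zero, $n_o=0$.

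We attach times to the nodes. Put $t_o=1/2$, $t_{v''}=t_v$ and $t_{v'}=t_v+\eps_v$. Here $\eps_v$ has a fixed sign, and $|\eps_v|$ is the product of parameters $x_{\bar v}\in(0,\delta_0)$ over $\bar v=v$ and its ancestors, with $\delta_0$ small. Let $G$ be the functional of Lemma \ref{mom}, at the times of the leaves and with homogeneity $\rho+2Hm_o$. Then $W_H(G)=0$ for all $x=(x_v)$. We shall extract the coefficient of $\prod_vx_v^{2Hm_v+n_v}$ by a Mellin transform.

\medskip\noindent{\it Step 1: Location of the poles.} Give each edge its own exponent, that is, replace $\Delta_z^m$ by $\Delta_{z_1}\cdots\Delta_{z_m}$. We are led to integrals
$$I=\int g\,\prod_e|y_e-y'_e|^{2z_e-2}\,dy,$$
with $g$ smooth, over regions where $0$, the variables $y$ and the times are in a fixed order. We regard $\prod_vx_v^{s_v-1}I$ as a distribution in $x\in\prod_v[0,\delta_0)$, at first for large real parts of the $s_v$ and $z_e$.

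We use the Fulton--MacPherson compactification \cite{FM,AS} of the space of ordered configurations on the line. It is a manifold with corners. It has one boundary face, with defining function $\varrho_K$, for each proper cluster $K$ of at least two consecutive points. Faces meet only if their clusters are nested or disjoint. Up to positive smooth factors, the distance between two points is the product of the $\varrho_K$ over the clusters containing both, and Lebesgue measure has density $\prod_K\varrho_K^{|K|-2}$.

In our region, a cluster containing at least two times contains exactly the times of the leaves below some node $v$. Up to a positive smooth factor, $x_v$ is the product of the corresponding $\varrho_K$. So in each chart we integrate a smooth function against $\prod_K\varrho_K^{\ell_K-1}$. Let $A$ be the set of edges with both ends in $K$. If $K$ corresponds to a node $v$, then
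$$\ell_K=s_v+2z(A)+\big(\#\{y\in K\}-2|A|\big),$$
and the term in brackets is nonnegative. For the other clusters, $\ell_K$ is $2z(A)$ plus an integer, which is positive if $A$ is empty.

Taylor's formula in the $\varrho_K$ continues our distribution meromorphically in $s$ and in the $z_e$, with poles where some $\ell_K$ is a nonpositive integer. Thus the poles in $s_v$ lie at
\begin{equation}\label{poles}
s_v=-2z(A_v)-n'_v,\qquad n_v'\in\{0,1,2,\dots\}.
\end{equation}
An iterated residue vanishes unless $A_{v'}$ and $A_{v''}$ are disjoint subsets of $A_v$ for every $v$. (For leaves we put $A_v=\emptyset$ and $n'_v=0$.) The residues are meromorphic in the $z_e$, with poles only where $2z(A)\in\Z$ for some $A\neq\emptyset$.

We take residues from the leaves to the root, pairing each $x_v$ in turn with a cutoff equal to $1$ near $0$. Two remarks simplify their computation.
\begin{itemize}
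\item By meromorphy, identities may be checked for generic real exponents, with those of the edges not yet involved as large as we like. The kernels of these edges then have any required smoothness. By Fourier expansion, the corresponding operators $\Delta_{z_e}$ are superpositions of derivatives in smooth directions. We may thus drop these edges, and evaluate at an arbitrary smooth path $u$ instead of $u=0$.
\item Identities may be checked where the remaining $x_v$ are positive. Indeed, a meromorphic family supported on the boundary is locally killed by a power of $\prod_vx_v$, and this multiplication only shifts $s$.
\end{itemize}

\medskip\noindent{\it Step 2: Nodes without a new edge.} We claim that if $A_v=A_{v'}\cup A_{v''}$, then the residue vanishes unless $n'_v\ge n'_{v'}+n'_{v''}$.

Drop the edges outside $A_v$, and take the residues at all nodes strictly below $v$. By Step 1, the result is a functional of the amplitude $g$ supported where two groups of points have collapsed. The first group consists of the times below $v'$ and the ends of the edges in $A_{v'}$. The second is defined in the same way from $v''$. Near this set the singular kernel is a tensor product of two translation invariant kernels, one for each group.

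The functional is therefore given by constant coefficient differential operators applied to $g$, multiplied by $|\eps_v|^{2z(A_v)+n'_{v'}+n'_{v''}}$ and possibly by powers of $\log|\eps_v|$. The derivatives of $g$ stay bounded as $\eps_v\to0$. This proves the claim.

\medskip\noindent{\it Step 3: Absence of resonances.} Set all $z_e=z$, and let $\mathcal M(s,z)$ be the Mellin transform of $W_z(G)$, with the cutoffs above. By Lemmas \ref{cont} and \ref{mom}, for large ${\rm Re}\,s_v$ it is holomorphic near $z=H$ and vanishes at $z=H$. So the hyperplane $z=H$ is not polar, and $\mathcal M$ vanishes on it. Consequently, the integral of $\mathcal M(\cdot,z)$ over a small torus around the point $(-2Hm_v-n_v)_v$ tends to $0$ as $z\to H$.

For $z\ne H$ close to $H$, this integral is the sum of the residues at the poles (\ref{poles}) such that $2H|A_v|+n'_v=2Hm_v+n_v$ for all $v$. Consider a nonzero residue of this kind. Put
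$$k'_v=|A_v|-|A_{v'}|-|A_{v''}|\ge0,\qquad N'_v=n'_v-n'_{v'}-n'_{v''}.$$
Then $2Hk'_v+N'_v=2Hk_v+N_v$. Suppose that $k'_v<k_v$. Since $k_v\le2$ and $H\ne1/2$, this forces $H=3/4$, $k_v=2$ and $k'_v=0$. But then $N'_v=N_v+3<0$, which Step 2 excludes. Thus $k'_v\ge k_v$ for all $v$. At the root,
$$0\le n'_o=-2H\sum_v(k'_v-k_v).$$
Hence $k'_v=k_v$ and $N'_v=N_v$ for every $v$.

\medskip\noindent{\it Step 4: Identification.} Multiply by $\prod_v\sgn(\eps_v)^{N_v}$ and average over the signs. The remaining residues are computed by applying Proposition \ref{ope} at each node in turn. Summing over the ways to distribute the labelled edges among the nodes, we find that their total is
$$\prod_v\frac1{2^{k_v}k_v!}\;W_z\big(f^z_\rho(1/2)-\tilde f^z_\rho(1/2)\big).$$
Here $(f^z,\tilde f^z)$ is given by our tree, with the operations taken at the exponent $z$. By Proposition \ref{ope} and Lemma \ref{cont}, this quantity is holomorphic at $z=H$. By Step 3, it vanishes there.
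\end{proof}

\subsection{From moments to invariants}

For $f\in\bar\cP$, let ${\rm val}(f)$ be the least $\rho$ with $f_\rho\ne0$, and let ${\rm val}(0)=\infty$.

If $f_\rho\ne0$, then $\E f_\rho(1/2)^2>0$. Otherwise, by scaling, $f_\rho(t)=0$ almost surely for all $t$. The support of the fractional Brownian rough path contains the lifts of all piecewise linear paths \cite[Chapter 15]{FV}, so $f_\rho$ would vanish on these paths too. Differentiating with respect to the durations of the pieces, and varying their slopes, would give $f_\rho=0$.

It follows that $2\,{\rm val}(f)$ is the least $\rho$ with $\E(f^2)_\rho(1/2)\ne0$. Applying Proposition \ref{key} to $(f^2,\tilde f^2)$, we obtain
\begin{equation}\label{val}
{\rm val}(f)={\rm val}(\tilde f)\qquad\mbox{for all }(f,\tilde f)\in\cA .
\end{equation}
In particular, nonzero elements of $\cA$ are invertible in $\cR$, and Theorem \ref{alg} applies.

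Let $J\in\bar\cP$ be a complete contraction of tensors $(V_{i_1}\cdots V_{i_l}\bh^j)$, and let $\tilde J$ be the same contraction for $\tilde\bh$. By Theorem \ref{alg}, there is a nonzero $(g,\tilde g)\in\cA$ such that $(gJ,\tilde g\tilde J)\in\cA$. Let $J_0\in\R$ be the constant term of $J$. By (\ref{val}),
$${\rm val}\big(\tilde g(\tilde J-J_0)\big)={\rm val}\big(g(J-J_0)\big)>{\rm val}(g)={\rm val}(\tilde g).$$
So the constant term of $\tilde J$ is $J_0$ as well.

We have shown that the tensors $(V_{i_1}\cdots V_{i_l}h(a))$ and $(\tilde V_{i_1}\cdots\tilde V_{i_l}\tilde h(\tilde a))$ have the same complete contractions. These contractions generate the polynomial invariants of $O(d)$, by Weyl's first fundamental theorem \cite{We}, and the invariants of a compact group separate its orbits. Hence, for every $L$, the matrices $O$ satisfying (\ref{concl}) for words of length at most $L$ form a nonempty compact set. These sets decrease with $L$, so they have a common point. This proves Theorem \ref{main}. \qed

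\subsection{Proof of the corollaries}

Assume that the systems are analytic, and let $O$ be given by Theorem \ref{main}. The closed set
$$\mathcal Z=\{(x,\tilde x):\ V^O_wh(x)=\tilde V_w\tilde h(\tilde x)\ \mbox{ for all }w\in\{1,\dots,d\}^*\}$$
contains $(a,\tilde a)$. Consider an integral curve of a constant combination of the fields $(V^O_i,\tilde V_i)$, started in $\mathcal Z$. Along it, each function defining $\mathcal Z$ is analytic, and all its derivatives vanish at time $0$. Thus $\mathcal Z$ is invariant under these flows.

If there is no drift, the pair of solutions therefore stays in $\mathcal Z$ for every piecewise linear driver. Passing to the limit, the same holds for $B$. This proves that 1 implies 2 in Corollary \ref{path}. The converse holds because $OB$ is a fBm.

By Nagano's theorem \cite{Na}, the orbit of $(a,\tilde a)$ under the same flows is an immersed analytic submanifold. Its tangent space is spanned by the Lie algebra of the fields $(V^O_i,\tilde V_i)$, and it lies in $\mathcal Z$. Suppose that both systems are minimal. The two projections of the tangent space at $(a,\tilde a)$ are surjective by the first rank condition, and injective by the second. Locally, the orbit is therefore the graph of a diffeomorphism $\Phi$. This proves Corollary \ref{minimal}. \qed

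\end{document}
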